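\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf Anytime-Valid Inference with Open Clusters:\\ A Maximal Inequality without Martingales and Cluster-Robust Confidence Sequences in Calendar Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online experiments and longitudinal trials, clusters stay open: users and patients keep contributing dependent observations while the study is monitored. The estimation error is then generally not a martingale, and confidence sequences built for completed clusters can fail with probability one. We show that inference can be updated after every observation, with no model for the dependence within clusters, and we determine the cost. For arbitrary independent bounded processes, the Chernoff bound with the exact moment generating function holds uniformly in time after a discount by the observed 2-variation of the paths. This gives exact $e$-processes, and confidence sequences for a changing mean that attain the constant of the law of the iterated logarithm for cumulative outcomes. The loss of log evidence is the logarithm of the 2-variation, and this is minimax among all $e$-processes up to an additive constant. For clustered least-squares projections we obtain a closed-form asymptotic boundary for the sandwich Wald statistic over an infinite horizon, under moments of any order above two. For a scalar contrast it consists of $\chi^2_3$ quantiles indexed by an observable clock. At small levels this boundary cannot be lowered even for completed clusters. Both procedures apply to treatment effects that evolve in calendar time.
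\end{abstract}

\section{Introduction}

Cluster-robust inference treats a user, a patient or a school as one independent unit and leaves the dependence among that unit's observations unspecified. \citet{lindon} made this inference anytime-valid, exactly for Gaussian models and asymptotically for least-squares projections. His procedures are updated once per completed cluster. Under that convention the cumulative score has independent increments, so martingale methods apply.

In the motivating applications, clusters are seldom complete. A user randomized on the first day may return every day until the experiment ends, and most patients at an interim analysis have visits ahead of them. We call such clusters \emph{open}. The next observation of an open cluster can be largely predictable from its earlier ones, and its arrival time can depend on them. Even with one delayed event per unit, the error of the usual treatment-effect estimator is in general not a martingale in any filtration \citep{lk}.

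Ignoring this can destroy validity. Suppose $m$ clusters each receive an independent standard normal observation at every time. The cluster-robust $t$-statistic for the mean then has the $t_{m-1}$ law at each time. By Fatou's lemma and the Hewitt--Savage law, it almost surely crosses every finite threshold that depends only on the number of clusters.

We replace the martingale property by a measurement of how much the data have moved. The appropriate measurement is the 2-variation of the observed paths. Our contributions are the following.

\begin{enumerate}[(i)]
\item \emph{Exact inference} (Section~\ref{sec:exact}). Let $F_1,F_2,\ldots$ be independent processes with values in $[1,K]$, and let $\rho_t$ be the sum of their 2-variations up to time $t$. Theorem~\ref{thm:main} shows that
\[
\E\sup_t\Big\{e^{-\eta\rho_t}\prod_g\frac{F_g(t)}{\E F_g(t)}\Big\}\le\frac{C_K}{\eta},\qquad 0<\eta\le1.
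\]
Nothing is assumed about the dependence of a path on its past. Corollary~\ref{cor:cs} gives an exact confidence sequence for a changing mean.
\item \emph{Optimality} (Section~\ref{sec:opt}). With open clusters there may be no nontrivial test supermartingale. Theorem~\ref{thm:lower} shows that the logarithmic cost in (i) is minimax among all $e$-processes.
\item \emph{Asymptotic inference for clustered projections} (Section~\ref{sec:asy}). Theorem~\ref{thm:asy} gives a confidence sequence from ordinary least squares and the sandwich covariance. It permits unbounded outcomes, non-identically distributed clusters, outcome-dependent observation times and a changing estimand. Proposition~\ref{prop:sharp} bounds its width and shows that the scalar boundary is sharp.
\item \emph{Randomized experiments} (Section~\ref{sec:rct}). We obtain confidence sequences for average treatment effects in calendar time, with any number of events per unit. The asymptotic version allows several outcomes and regression adjustment.
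\end{enumerate}

\paragraph{Related work.}
Time-uniform Chernoff bounds \citep{howard20,howard21} and betting confidence sequences \citep{wsr} rest on supermartingales. Their asymptotic counterparts rest on Brownian approximations \citep{bibaut,ws,mathis}. The closest work on incomplete units is \citet{lk}, who obtain asymptotic design-based confidence sequences for one delayed event per unit by combining a separate martingale for each arm. \citet{yeast} allow returning users in an asymptotic finite-horizon test of a strong null, under a sign-balance condition on future increments. For finitely many analyses one can estimate the joint covariance of the test statistics \citep{slud,wei}, and efficient estimators have asymptotically independent increments \citep{str}. The cost of validity in a richer filtration is studied by \citet{choe}, and the regret of $e$-processes relative to fixed-sample $e$-values by \citet{corenflos}.

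Several tools come from elsewhere. The expected supremum of a family of likelihood ratios is its Shtarkov sum. For Gaussian shifts it is the Wills functional \citep{vitale}, for which \citet{mourtada} proves a comparison principle; \citet{gm} relate Shtarkov sums to Rademacher complexity. Our reduction to coin tosses and then to Brownian motion is a comparison of experiments in the sense of \citet{blackwell}. \citet{talagrand} gives sharp exponential bounds for empirical processes under entropy conditions. Our Gaussian bound combines results of \citet{slepian} and \citet{pitman}. It plays the role, for paths of finite 2-variation, of the bounds of \citet{hotelling} and \citet{davies} for paths of finite length.

\paragraph{Outline.}
Section~\ref{sec:def} fixes definitions. Sections~\ref{sec:exact} and~\ref{sec:asy} present the exact and asymptotic results, Section~\ref{sec:rct} applies them, and Section~\ref{sec:disc} discusses their limits. The proofs are in the appendix.

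\paragraph{Notation.}
Vectors and matrices are bold, and $\|\cdot\|$ is the Euclidean or spectral norm. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $\chi_3$ for the norm of a standard normal vector in $\R^3$.

\section{Anytime-Valid Inference with Open Clusters}\label{sec:def}

\paragraph{Open clusters.}
Time takes the values $t=0,1,2,\ldots$. No constant below depends on the number of time points, so the grid may be as fine as the timestamps of the data. By time $t$ the clusters $g\le G_t$ have been enrolled, where $G_t$ is deterministic, finite and nondecreasing. The complete histories of different clusters are independent. Random enrolment is covered by conditioning when it is independent of those histories. Alternatively, all eligible units can be counted as enrolled before their first observation.

\paragraph{$e$-processes and confidence sequences.}
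An $e$-value is a nonnegative statistic with expectation at most one under every null law. An $e$-process is a nonnegative adapted process that is an $e$-value at every stopping time \citep{ramdas}. We always use the filtration of all the data. The condition $\E\sup_tE_t\le1$ is sufficient, and it gives validity at arbitrary random times. Sets $C_t$ form a $(1-\alpha)$ confidence sequence for a changing parameter $\theta_t$ if $\Prob(\theta_t\in C_t\text{ for all }t)\ge1-\alpha$.

\paragraph{Variation.}
For a path $x$ in a normed space, an interval of times $I$ and $p\ge1$, let
\[
v_p(x;I)=\sup_{t_0<\cdots<t_n\text{ in }I}\ \sum_{i=1}^n\|x(t_i)-x(t_{i-1})\|^p,
\qquad
\|x\|_{p,I}=\sup_{t\in I}\|x(t)\|+v_p(x;I)^{1/p}.
\]
We write $v_p(x;t)$ when $I=[0,t]$, and call $v_2$ the 2-variation. The functional $v_p$ is superadditive over adjacent intervals. In particular,
\begin{equation}\label{eq:control}
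\|x(t)-x(s)\|^2\le v_2(x;t)-v_2(x;s),\qquad s<t.
\end{equation}
It is computed by the recursion $v_2(x;t)=\max_{s<t}\{v_2(x;s)+\|x(t)-x(s)\|^2\}$. For a monotone real path, $v_2(x;t)=\{x(t)-x(0)\}^2$.

\section{Exact Inference for Bounded Processes}\label{sec:exact}

\subsection{The maximal inequality}

\begin{theorem}\label{thm:main}
Let $F_1,F_2,\ldots$ be independent random paths with values in $[1,K]$, each equal to a nonrandom constant before its cluster is enrolled. Put
\[
L_t=\prod_{g\le G_t}\frac{F_g(t)}{\E F_g(t)},\qquad \rho_t=\sum_{g\le G_t}v_2(F_g;t).
\]
There is a constant $C_K$, depending only on $K$, such that
\begin{equation}\label{eq:main}
\E\sup_{t\ge0}L_t\,e^{-\eta\rho_t}\le\frac{C_K}{\eta},\qquad 0<\eta\le1.
\end{equation}
One may take $C_{5/4}=82$. Moreover, for every nonincreasing $w:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:weight}
\E\sup_{t\ge0}w(\rho_t)L_t\le e\,C_K\Big\{w(0)+\int_0^\infty w(x)\,dx\Big\}.
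\end{equation}
\end{theorem}

If $F_g(t)=e^{\lambda Y_g(t)}$ and $S_t=\sum_{g\le G_t}Y_g(t)$, then $L_t=e^{\lambda S_t}/\E e^{\lambda S_t}$. For completed clusters this is Wald's martingale. The theorem keeps its exact normalization when the martingale property is lost.

The theorem also merges $e$-values that are repeatedly revised. Suppose that cluster $g$ supplies a statistic $X_g(t)\in[c,Kc]$, equal to one before enrolment, which is an $e$-value at each \emph{fixed} time. Take $F_g=X_g/c$ and scale $w$ so that the right side of \eqref{eq:weight} is one. Then $w(\rho_t)\prod_gX_g(t)$ is an $e$-process. For $w(x)$ proportional to $1/\{(1+x)\log^2(e+x)\}$, the loss of log evidence is
\[
\log(1+\rho_t)+2\log\log(e+\rho_t)+O(1).
\]
Thus the growth rate per cluster is unchanged whenever $\log(1+\rho_t)=o(G_t)$. For stakes of order $G_t^{-1/2}$ on outcomes of bounded 2-variation, $\rho_t$ is bounded and so is the loss. A union bound would lose the logarithm of the number of looks.

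\subsection{Confidence sequences for a changing mean}

Let $Y_g(t)\in[0,1]$ be any summary of cluster $g$ at time $t$, equal to a known constant before enrolment. With sums over $g\le G_t$, define
\[
\mu_t=\frac1{G_t}\sum_g\E Y_g(t),\qquad \bar Y_t=\frac1{G_t}\sum_gY_g(t),
\]
\[
V_t=\sum_g\{Y_g(t)-\bar Y_t\}^2,\qquad \varrho_t=\sum_gv_2(Y_g;t).
\]
Let $L_t^+(\lambda,\mu)=\prod_{g\le G_t}\{1+\lambda Y_g(t)\}/(1+\lambda\mu)$. Define $L_t^-$ in the same way from $1-Y_g(t)$ and $1-\mu$. Let $\Pi$ be the law on $(0,1]$ with distribution function $1/\log\log(e^e/x)$, and let $\Pi'$ be its image under $x\mapsto x/4$. Set
\begin{equation}\label{eq:E}
E_t(\mu)=\frac1{164}\iint\eta\,e^{-\eta\lambda^2\varrho_t}\{L_t^+(\lambda,\mu)+L_t^-(\lambda,\mu)\}\,\Pi(d\eta)\,\Pi'(d\lambda).
\end{equation}

\begin{corollary}[Exact confidence sequence]\label{cor:cs}
We have $\E\sup_tE_t(\mu_t)\le1$. Hence $C_t=\{\mu\in[0,1]:E_t(\mu)<1/\alpha\}$ is a $(1-\alpha)$ confidence sequence for $\mu_t$. On every data sequence with $V_t\to\infty$ and $\log(1+\varrho_t/V_t)=o(V_t)$,
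\begin{equation}\label{eq:width}
\sup_{\mu\in C_t}|\mu-\bar Y_t|\le\frac{1+o(1)}{G_t}\sqrt{2V_t\big\{\log\log V_t+\log(1+\varrho_t/V_t)\big\}}.
\end{equation}
\end{corollary}

If the outcomes are cumulative, or change a bounded number of times, then $\varrho_t=O(G_t)$. If also $V_t/G_t\to\sigma^2>0$, the bound is $\{1+o(1)\}\sigma\sqrt{2\log\log G_t/G_t}$. By the law of the iterated logarithm, this constant cannot be improved even for independent, identically distributed completed clusters.

\subsection{Optimality among all $e$-processes}\label{sec:opt}

Two observations per cluster already force the logarithmic cost. Consider $N$ independent, identically distributed clusters $(x_g,y_g)\in\R^2$, where $x_g$ is reported at time $0$ and $y_g$ at time $g$. The null states that $x_g$ is uniform on $[0,1)$ and $y_g\sim P_0$, with arbitrary dependence between them. Under the alternative $Q$ they are independent, $x_g$ is uniform, and $y_g$ has density $f$ with respect to $P_0$.

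At a fixed time $t$, the product $L_t=\prod_{g\le t}f(y_g)$ is an $e$-value. It is also the likelihood ratio of $Q$ to the null law $P$ under which $x_g$ and $y_g$ are independent, so it is log-optimal. Define the minimax regret
\[
\mathcal R=\inf_{E}\ \max_{0\le t\le N}\E_Q\log(L_t/E_t),
\]
where the infimum is over all $e$-processes for the null.

\begin{theorem}\label{thm:lower}
Suppose $\sup f\le K\inf f$, and let $\sigma^2=\operatorname{Var}_{P_0}f$.
\begin{enumerate}[(i)]
\item Every $e$-process satisfies $\E_P\max_{t\le N}E_t\le1$. In particular, a test supermartingale started at one almost surely never exceeds one under $Q$.
\item If $N\sigma^2\ge1$, then
\[
-\log(80K)\le\mathcal R-\log(N\sigma^2)\le\log C_K+K^2.
\]
The upper bound is achieved by $\eta L_te^{-\eta\rho_t}/C_K$ with $\eta=1/(N\sigma^2)$.
\end{enumerate}
\end{theorem}

Here $N\sigma^2$ is the order of the expected total 2-variation. The bounds are uniform in $f$, so they cover both fixed and local alternatives.

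\section{Asymptotic Inference for Clustered Projections}\label{sec:asy}

\subsection{Population projection, Wald statistic and clock}

Let $\bm y_g(t)$ and $\bm W_g(t)$ be the outcomes and the $k$-column design available from cluster $g$ at time $t$. Rows may be added, revised or removed over time, and a cluster may have none. Put
\[
\bm A_g(t)=\bm W_g(t)'\bm W_g(t),\qquad \bm A_t=\sum_g\bm A_g(t),\qquad \bm H_t=\E\bm A_t.
\]
The population projection at time $t$ and the cluster scores are
\[
\bm\gamma_t^\star=\bm H_t^{-1}\sum_g\E\{\bm W_g(t)'\bm y_g(t)\},\qquad
\bm\psi_g(t)=\bm W_g(t)'\{\bm y_g(t)-\bm W_g(t)\bm\gamma_t^\star\}.
\]
The sum of the scores has mean zero, although an individual score need not. The target is $\bm\theta_t^\star=\bm R\bm\gamma_t^\star$, for a fixed $q\times k$ matrix $\bm R$ of rank $q$.

Let $\hat{\bm\gamma}_t$ be the pooled least-squares estimate and $\hat{\bm s}_g(t)$ the fitted scores. Let $\hat{\bm\Xi}_t$ have columns $\bm R\bm A_t^{-1}\hat{\bm s}_g(t)$, $g\ge1$, which are zero for $g>G_t$. The sandwich covariance and the Wald statistic are
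\[
\hat{\bm V}_t=\hat{\bm\Xi}_t\hat{\bm\Xi}_t',\qquad
Q_t(\bm\theta)=(\bm R\hat{\bm\gamma}_t-\bm\theta)'\hat{\bm V}_t^{-1}(\bm R\hat{\bm\gamma}_t-\bm\theta).
\]
The \emph{clock} is the 2-variation of the standardized influence matrix:
\begin{equation}\label{eq:clock}
\hat{\bm U}_t=\hat{\bm V}_t^{-1/2}\hat{\bm\Xi}_t,\qquad \hat\tau_t=v_2(\hat{\bm U};t).
\end{equation}
For $q=1$, $\|\hat{\bm U}_t-\hat{\bm U}_s\|^2=2(1-\hat r_{st})$, where $\hat r_{st}$ is the sandwich estimate of the correlation between the estimators at times $s$ and $t$. If $\bm A_t$ or $\hat{\bm V}_t$ is singular, we report $\R^q$ and omit that time from the clock.

\subsection{The Gaussian boundary}

Let $e_1$ be the first coordinate of a uniform unit vector in $\R^q$, and define
\[
\Psi_q(b)=\inf_{0<c<1}\frac{\Prob(\chi_3\ge cb)}{\Prob(e_1\ge c)},\qquad b>0.
\]
In particular, $\Psi_1(b)=2\,\Prob(\chi_3\ge b)$.

\begin{lemma}\label{lem:gauss}
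Let $\bm\zeta_1,\ldots,\bm\zeta_n$ be jointly Gaussian, each with law $\mathcal N(0,\bm I_q)$. Suppose $\|\Cov(\bm\zeta_i-\bm\zeta_j)\|\le|\tau_i-\tau_j|$ for numbers $\tau_i$ in an interval of length $4$. Then
\[
\Prob\big(\max_i\|\bm\zeta_i\|\ge b\big)\le\Psi_q(b).
\]
The function $\Psi_q$ is continuous and nonincreasing, and $e^{-b^2/2}\le\Psi_q(b)\le C(1+b)^qe^{-b^2/2}$ with $C$ depending only on $q$.
\end{lemma}

Fix $\alpha\in(0,1)$ and positive numbers $\alpha_1\ge\alpha_2\ge\cdots$ with
\[
\sum_i\alpha_i\le\alpha,\qquad \sum_i\alpha_i^\kappa<\infty\quad\text{for some }\kappa\in(0,1).
\]
Choose $b_1\le b_2\le\cdots$ with $\Psi_q(b_i)=\alpha_i$. We spend $\alpha_i$ on the $i$th block of four clock units:
\begin{equation}\label{eq:cs}
C_t=\{\bm\theta:Q_t(\bm\theta)\le b_{i(t)}^2\},\qquad i(t)=1+\lfloor\hat\tau_t/4\rfloor.
\end{equation}

\subsection{Assumptions and asymptotic validity}

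Monitoring starts with $G_0=m$ clusters, and $m\to\infty$. The enrolment schedule and the laws of the clusters may depend on $m$. The \emph{epochs} $I_j=\{t:2^jm\le G_t<2^{j+1}m\}$, $j\ge0$, may be empty, finite or infinite.

\begin{assumption}\label{ass}
There are $p>2$ and $K_0<\infty$, not depending on $m$, and deterministic scales $a_t,c_t>0$, which may depend on $m$, such that $\tilde{\bm A}_g(t)=\bm A_g(t)/a_t$ and $\tilde{\bm\psi}_g(t)=\bm\psi_g(t)/c_t$ satisfy the following.
\begin{enumerate}[(a)]
\item $\E\|\tilde{\bm A}_g\|_{p,I_j}^p+\E\|\tilde{\bm\psi}_g\|_{p,I_j}^p\le K_0$ for all $g$ and all nonempty $I_j$.
\item For every $t$, the eigenvalues of $\sum_g\E\tilde{\bm A}_g(t)$ and of $\sum_g\E\tilde{\bm\psi}_g(t)\tilde{\bm\psi}_g(t)'$ are at least $G_t/K_0$.
\end{enumerate}
\end{assumption}

The scales allow clusters to grow without bound. The procedure uses neither the scales nor the constants. A simple sufficient condition follows.

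\begin{lemma}[Primitive conditions]\label{lem:prim}
Suppose the rows $(y_{gi},\bm w_{gi})$ of each cluster arrive at arbitrary random times from enrolment onward and are never altered. Suppose that Assumption~\ref{ass}(b) holds with $a_t=c_t=1$, and that
\[
\sup_{m,g}\ \E\Big\{\sum_i\big(\|\bm w_{gi}\|^2+\|\bm w_{gi}\|\,|y_{gi}|\big)\Big\}^p<\infty.
\]
Then Assumption~\ref{ass}(a) holds for some $K_0$, even with the larger norm $\|\cdot\|_{1,I_j}$.
\end{lemma}

\begin{theorem}[Cluster-robust confidence sequence in calendar time]\label{thm:asy}
Under Assumption~\ref{ass}, the sets \eqref{eq:cs} satisfy
\[
\limsup_{m\to\infty}\ \Prob\big(\bm\theta_t^\star\notin C_t\text{ for some }t\ge0\big)\le\alpha.
\]
\end{theorem}

Because the laws may vary with $m$, the conclusion is uniform over all laws and schedules that satisfy the assumption with given $p$ and $K_0$. Multiplying $\hat{\bm V}_t$ in $Q_t$ by $G_t/(G_t-1)$, or replacing the clock by an upper bound, only enlarges the sets.

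\subsection{Width and sharpness}

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose Assumption~\ref{ass} holds with $\|\cdot\|_{2,I_j}$ in place of $\|\cdot\|_{p,I_j}$, as it does under Lemma~\ref{lem:prim}. Let $\alpha_i$ be proportional to $i^{-1-\epsilon}$, with $\epsilon>0$. There is a constant $C$ such that, with probability tending to one, for all $t$,
\[
\hat\tau_t\le C\log(eG_t/m),\qquad b_{i(t)}^2\le(2+3\epsilon)\log\log(eG_t/m)+C.
\]
\item Consider the intercept-only regression with one standard normal observation per cluster, reported at enrolment, and $G_t=m+t$. Let $\alpha_i=\alpha w_i$ with fixed weights summing to one. Then
\[
\lim_{\alpha\downarrow0}\ \frac1\alpha\liminf_{m\to\infty}\Prob\big(\theta_t^\star\notin C_t\text{ for some }t\big)=1.
\]
\end{enumerate}
\end{proposition}

Part (ii) concerns the classical martingale setting. At small levels the scalar boundary already uses its whole error budget there. Open clusters therefore require no further widening of this boundary beyond the change of clock.

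\begin{remark}[Reporting]
For $q=1$, $\alpha=0.05$ and $\alpha_i=\alpha/\{i(i+1)\}$, the interval is the estimate plus or minus about $3.30$ cluster-robust standard errors while $\hat\tau_t<4$. The next two blocks use $3.64$ and $3.84$. In the setting of part (ii), the first block covers a growth of the sample by a factor of $e^4\approx55$.
\end{remark}

\begin{remark}[The clock cannot be omitted]
Let each of $m$ clusters replace its outcome by a fresh standard normal variable at each of $J$ times. Assumption~\ref{ass} holds for fixed $J$, the final clock tends to $2(J-1)$, and the Wald statistics tend to independent $\chi^2_1$ variables. The largest threshold of any valid boundary must therefore be at least $\{2+o(1)\}\log J$, although the number of clusters never changes.
\end{remark}

\section{Application: Randomized Experiments with Returning Units}\label{sec:rct}

Unit $g$ has pre-treatment covariates $\bm x_g$ and potential outcome paths $\bm y_g(t;0),\bm y_g(t;1)\in\R^q$. The coordinates might be revenue to date, the number of sessions and the mean session length. The treatment $D_g\sim\mathrm{Bernoulli}(\pi)$, with $0<\pi<1$, is independent of these quantities, and we observe $\bm y_g(t)=\bm y_g(t;D_g)$. Units are independent. Treatment may affect the number, timing and values of a unit's events. The estimand is
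\[
\bm\delta_t=\frac1{G_t}\sum_{g\le G_t}\E\{\bm y_g(t;1)-\bm y_g(t;0)\}.
\]
Nonrandom potential outcomes are allowed, which gives the design-based estimand.

\begin{corollary}\label{cor:rct}
\leavevmode
\begin{enumerate}[(i)]
\item At each time, regress each outcome on $(1,\bm x_g',D_g-\pi)$. Stack the regressions with units as clusters, and let $\bm R$ select the treatment coefficients. Under Assumption~\ref{ass}, the ellipsoids \eqref{eq:cs} cover $\bm\delta_t$ at all times with asymptotic probability at least $1-\alpha$.
\item Suppose $q=1$ and $y_g(t)\in[0,1]$, with value zero before enrolment. Apply Corollary~\ref{cor:cs} to $Y_g(t)=\pi+(D_g-\pi)y_g(t)$. Then $(C_t-\pi)/\{\pi(1-\pi)\}$ is an exact $(1-\alpha)$ confidence sequence for $\delta_t$.
\end{enumerate}
\end{corollary}

\section{Discussion}\label{sec:disc}

Independence across clusters is enough for anytime-valid inference even when no cluster is complete. The observed 2-variation does the work of the martingale property, and its logarithm is the minimax cost in evidence.

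The results have limits. The constant in Theorem~\ref{thm:main} is not optimized, so the exact intervals are conservative at moderate sample sizes. The regression guarantee is asymptotic, and its sharpness is proved only for scalar contrasts. Finally, the proof of Theorem~\ref{thm:main} replaces one cluster's whole history at a time. It therefore does not cover stakes or treatment probabilities that adapt to the outcomes of other clusters.

\appendix
\newpage
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Proofs for Section~\ref{sec:exact}}

\subsection{Comparison with Brownian motion}

By monotone convergence it suffices to prove \eqref{eq:main} on a finite set of times, which involves finitely many clusters. For times $s<t$, write $\Delta x=x(t)-x(s)$. In this subsection and the next, a bar denotes expectation.

For nonnegative random paths, write $X\prec X'$ if
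\[
\E\max_ta(t)X(t)\le\E\max_ta(t)X'(t)\qquad\text{for every deterministic }a\ge0.
\]
This relation is transitive. By Jensen's inequality, $\E[X\mid\mathcal G]\prec X$ for every $\sigma$-field $\mathcal G$. The relation is preserved under products of independent factors: replace one factor at a time, conditioning on the others and absorbing them into $a$.

Let $B$ be a standard Brownian motion independent of everything else, and put $M(r)=e^{B(r)-r/2}$. Let $M_1,M_2,\ldots$ be independent copies of $M$, and let $r_1,r_2,\ldots$ be nonnegative nondecreasing paths. Given these paths, $\prod_gM_g(r_g(\cdot))$ has the law of $M(\sum_gr_g(\cdot))$, as a comparison of Gaussian increments shows. For $\nu>0$, the variable $\sup_r\{B(r)-(1/2+\nu)r\}$ is exponential with rate $1+2\nu$. Hence
\begin{equation}\label{eq:bm}
\E\sup_{r\ge0}M(r)e^{-\nu r}=1+\frac1{2\nu}.
\end{equation}

\begin{lemma}[A single coin]\label{lem:coin}
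Let $p_1,p_2>0$ and $r\ge0$ be deterministic paths with $\frac\pi8\{\Delta\log(p_1/p_2)\}^2\le\Delta r$ for all $s<t$. Then, for every $a\ge0$,
\[
\max_ta(t)p_1(t)+\max_ta(t)p_2(t)\le\E\max_ta(t)\{p_1(t)+p_2(t)\}M(r(t)).
\]
\end{lemma}

\begin{proof}
Absorb $p_1+p_2$ into $a$, so that $p_1=\Phi(z)$ and $p_2=1-\Phi(z)$ for a path $z$. For independent standard normal $\xi_1,\xi_2$,
\[
4\Phi(z)\{1-\Phi(z)\}=\Prob(|\xi_1|\vee|\xi_2|>|z|)\le\Prob(\xi_1^2+\xi_2^2>z^2)=e^{-z^2/2}.
\]
So the derivative of $\log\{\Phi/(1-\Phi)\}$ is at least $\sqrt{8/\pi}$, and $(\Delta z)^2\le\Delta r$.

Let $t_1,t_2$ attain the two maxima on the left, and put $d=|r(t_1)-r(t_2)|^{1/2}$. If $d=0$, the left side is at most $\max_ta(t)$, and the claim follows from $\E M(r)=1$.

Otherwise let $\xi=\{B(r(t_1))-B(r(t_2))\}/d$ and $dQ_i=M(r(t_i))\,d\Prob$. Under $Q_1$ and $Q_2$ the variable $\xi$ is normal with unit variance, and its mean under $Q_1$ is larger by $d$. Choose an event $A=\{\xi>c\}$ with $Q_1(A)=\Phi(z(t_1))$. Then $Q_2(A)=\Phi(z(t_1)-d)\le\Phi(z(t_2))$. Selecting time $t_1$ on $A$ and time $t_2$ on its complement shows that the right side is at least
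\[
a(t_1)Q_1(A)+a(t_2)Q_2(A^c)\ge a(t_1)p_1(t_1)+a(t_2)p_2(t_2).\qedhere
\]
\end{proof}

The next lemma replaces the possibly enormous 2-variation of a cluster by a bounded quantity.

\begin{lemma}[Damping]\label{lem:damp}
Let $Y$ be a random path in $[0,K-1]$ and let $\eta'>0$. Put $\rho(t)=v_2(Y;t)$, $u=1-e^{-\eta'\rho}$ and $Z=(1-u)Y$. Then $u$ is nondecreasing with values in $[0,1]$, and
\[
|\Delta Z|\le\sqrt{\Delta u/\eta'}+(K-1)\Delta u,\qquad
|\Delta\bar Z|\le\sqrt{\Delta\bar u/\eta'}+(K-1)\Delta\bar u.
\]
\end{lemma}

\begin{proof}
We have $\Delta Z=\{1-u(t)\}\Delta Y-Y(s)\Delta u$. By \eqref{eq:control},
\[
\{1-u(t)\}^2(\Delta Y)^2\le\{1-u(t)\}\Delta\rho\le\{1-u(t)\}\frac{e^{\eta'\Delta\rho}-1}{\eta'}=\frac{\Delta u}{\eta'}.
\]
This gives the first bound. The second follows by Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For a single cluster we omit the index $g$ and write $Y=F-1$, $\rho(t)=v_2(F;t)$ and $T=Fe^{-\eta\rho}/\bar F$. The process in \eqref{eq:main} is $\prod_gT_g$. In Steps 1--3, constants depend only on $K$.

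\emph{Step 1: reduction to a slowly varying density.} Apply Lemma~\ref{lem:damp} with $\eta'=\eta$, and put $H=1+Z-u/2\in[1/2,K]$. Then $Fe^{-\eta\rho}=1+Z-u\le H$, and
\[
\bar H\le\bar F-\bar u/2\le\bar Fe^{-\bar u/(2K)}.
\]
With $f=H/\bar H$ we obtain
\begin{equation}\label{eq:f}
T\le e^{-\bar u/(2K)}f,\qquad \bar f=1,\qquad \frac1{2K}\le f\le2K,\qquad (\Delta f)^2\le\frac{C\,\Delta(u+\bar u)}\eta.
\end{equation}
The last bound uses Lemma~\ref{lem:damp} and the fact that $\Delta u$, $\Delta\bar u$ and $\eta$ are at most one.

\emph{Step 2: simulation by finitely many coins.} Let $\beta=1/(8K)$. Choose an integer $n$ such that $\delta=(1-\beta)^n\le1/(4K)$, and define the path
\[
p=\frac{\beta(f-\delta)}{1-\delta}.
\]
Then $\bar p=\beta$ and $\beta/(4K)\le p\le1/3$.

Take $n+1$ independent copies of the cluster, and let $p^{(i)}$ and $u^{(i)}$ be the paths of copy $i$. Take also independent fair bits $J_1,\ldots,J_n$. Put
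\[
\Lambda=\prod_{i=1}^n2\big\{J_ip^{(i)}+(1-J_i)(1-p^{(i)})\big\}.
\]
Let $X^*$ be the first copy with $J_i=1$, or copy $n+1$ if there is none. Then $X^*$ has the law of the original cluster $X$. For bounded $h$ and every $t$,
\[
\E[\Lambda(t)h(X^*)]=\sum_{i=1}^n(1-\beta)^{i-1}\E[p(t)h(X)]+\delta\,\E h(X)=\E[f(t)h(X)].
\]
Thus $\E[\Lambda\mid X^*]$ has the law of the path $f$, and $f\prec\Lambda$.

Since $p$ is bounded away from $0$ and $1$, \eqref{eq:f} allows us to apply Lemma~\ref{lem:coin} to each factor of $\Lambda$, conditionally on its copy. For a constant $C_1$, this gives
\[
f\prec\prod_{i=1}^nM_i\big(C_1(u^{(i)}+\bar u)/\eta\big).
\]

\emph{Step 3: multiplication over clusters.} Let $U=\sum_g\sum_{i\le n}u_g^{(i)}$, so that $\bar U=n\sum_g\bar u_g$. Put $r=C_1(U+\bar U)/\eta$, $c=1/(8Kn)$ and $\nu=c\eta/C_1$. Steps 1 and 2 give
\[
\prod_gT_g\prec e^{-4c\bar U}M(r)=M(r)e^{-\nu r}\,e^{cU-3c\bar U}.
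\]
By independence and \eqref{eq:bm},
\[
\E\max_t\prod_gT_g(t)\le\Big(1+\frac{C_1}{2c\eta}\Big)\,\E\max_te^{cU(t)-3c\bar U(t)}.
\]
For fixed $t$, $U(t)$ is a sum of independent variables in $[0,1]$, so $\E e^{cU(t)}\le e^{2c\bar U(t)}$. Divide the times into the sets $\{t:j\le\bar U(t)<j+1\}$. On each nonempty set, bound $U$ by its value at the last time. The remaining expectation is then at most $\sum_{j\ge0}e^{2c(j+1)-3cj}<\infty$. This proves \eqref{eq:main}.

\emph{Step 4: the explicit constant.} When $K=5/4$, one coin suffices. Apply Lemma~\ref{lem:damp} with $\eta'=3\eta$. Since $Y\le1/4$,
\[
Fe^{-\eta\rho}\le(1+Y)(1-u/3)=1+Z-u(1-2Y)/3\le1+Z-u/6.
\]
Let $x=(Z-1/8)/(1+\bar Z)$, so that $|x|\le1/8$. Because $1+\bar Z\le\bar F\le5/4$,
\[
T\le\frac{1+Z-u/6}{1+\bar Z}\le1+x-\bar x-\frac u8=p_1+\bar p_2,
\]
where
\[
p_1=\frac12+x-\frac u8\ge\frac14,\qquad p_2=\frac12-x+\frac{u-\bar u}{72}\ge\frac13.
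\]
Put $\omega=u+\bar u/8\le9/8$. Then $p_1+p_2=1-\omega/9\le e^{-\omega/9}$. By Lemma~\ref{lem:damp} and the Cauchy--Schwarz inequality,
\[
|\Delta x|\le|\Delta Z|+|\Delta\bar Z|/8\le\sqrt{3\Delta\omega/(8\eta)}+\Delta\omega/4.
\]
Consequently,
\begin{align*}
|\Delta\log(p_1/p_2)|&\le4|\Delta p_1|+3|\Delta p_2|\le7|\Delta x|+\tfrac{13}{24}\Delta\omega\\
&\le\Big(7\sqrt{3/8}+\tfrac{55}{24}\sqrt{9/8}\Big)\sqrt{\Delta\omega/\eta}\le6.72\sqrt{\Delta\omega/\eta}.
\end{align*}
As $6.72^2\pi/8<18$, Lemma~\ref{lem:coin} applies with $r=18\omega/\eta$. For deterministic $a\ge0$, Jensen's inequality and that lemma give
\[
\E\max_taT\le\E\big[\max_tap_1+\max_tap_2\big]\le\E\max_ta\,M(r)e^{-\eta r/162}.
\]
Multiplying over clusters and using \eqref{eq:bm} yields the bound $1+81/\eta\le82/\eta$.

\emph{Step 5: general weights.} For $0<y<w(0)$, let $x(y)=\sup\{x:w(x)>y\}$. Then $\int x(y)\,dy=\int w$, which we may assume finite, and
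\[
w(\rho)\le\int_0^{w(0)}\mathbf 1\{\rho\le x(y)\}\,dy\le e\int_0^{w(0)}e^{-\rho/\{1+x(y)\}}\,dy.
\]
Applying \eqref{eq:main} under the integral proves \eqref{eq:weight}. \qed

\subsection{Proof of Corollary~\ref{cor:cs}}

For $\lambda\le1/4$, the paths $F_g=1+\lambda Y_g$ lie in $[1,5/4]$ and have $\rho_t=\lambda^2\varrho_t$. The arithmetic--geometric mean inequality gives $\prod_g\E F_g(t)\le(1+\lambda\mu_t)^{G_t}$, so $L_t^+(\lambda,\mu_t)\le L_t$. The same argument applies to $L_t^-$. Integrating \eqref{eq:main} proves $\E\sup_tE_t(\mu_t)\le1$, and Markov's inequality gives coverage.

For the width, omit the index $t$. Put $\lambda'=\lambda/(1+\lambda\bar Y)$ and use $\log(1+x)\ge x-x^2/\{2(1-\lambda)\}$ for $|x|\le\lambda$. Then
\begin{align*}
\log L^+(\lambda,\mu)&=\sum_g\log\{1+\lambda'(Y_g-\bar Y)\}-G\log\{1-\lambda'(\bar Y-\mu)\}\\
&\ge\lambda'G(\bar Y-\mu)-\frac{\lambda'^2V}{2(1-\lambda)}.
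\end{align*}
Let $\ell=\log\log V+\log(1+\varrho/V)$ and $\lambda_0=\sqrt{2\ell/V}$. Our hypotheses give $\ell\to\infty$ and $\lambda_0\to0$. Fix $\epsilon\in(0,1)$ and suppose $G(\bar Y-\mu)\ge(1+\epsilon)\sqrt{2V\ell}$. Uniformly over such $\mu$ and over $\lambda\in[\lambda_0,(1+\epsilon)\lambda_0]$,
\[
\log L^+(\lambda,\mu)\ge\{1+2\epsilon-o(1)\}\ell.
\]
The density of $\Pi$ is $[x\log(e^e/x)\{\log\log(e^e/x)\}^2]^{-1}$. Since $\lambda_0\ge V^{-1/2}$ eventually, this range of $\lambda$ has $\Pi'$-mass at least $(\log V)^{-1-o(1)}$.

Let $\eta_0=1/(1+4\lambda_0^2\varrho)$. The integral over $\eta\in[\eta_0/2,\eta_0]$ in \eqref{eq:E} is at least a constant times $\eta_0/\log^2(e^e/\eta_0)$. Also $\log(1/\eta_0)\le\log(1+\varrho/V)+\log(8\ell)$. The two mixtures together therefore cost at most $\{1+o(1)\}\ell$ on the log scale. Hence $\log E(\mu)\ge\{2\epsilon-o(1)\}\ell\to\infty$, and all such $\mu$ are eventually excluded. The other side follows from $L^-$. \qed

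\subsection{Proof of Theorem~\ref{thm:lower}}

(i) We construct null laws under which the first observation of a cluster encodes the second. Let $F_0^{-1}$ be the quantile function of $P_0$. For an integer $n$ and $\bm s=(s_0,\ldots,s_{n-1})\in[0,1)^n$, let $P_{\bm s}$ be the law under which the $x_g$ are independent and uniform, and
\[
y_g=F_0^{-1}\big((nx_g+s_{\lfloor nx_g\rfloor})\bmod1\big).
\]
This is a null law. Under it, the whole path of $E$ is a function of the data at time $0$. Its first maximizer therefore agrees almost surely with a stopping time, and $\E_{P_{\bm s}}\max_tE_t\le1$.

Now average over uniform $\bm s$. Let $A_n$ be the event that the integers $\lfloor nx_g\rfloor$ are distinct. On $A_n$ the averaged law coincides with $P$, so $\E_P[\mathbf 1_{A_n}\max_tE_t]\le1$. Letting $n\to\infty$ and applying Fatou's lemma proves the bound. If $E_0=1$, it forces $\max_tE_t=1$ almost surely under $P$, and hence under $Q$.

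(ii) For the upper bound, let $c=\inf f\in[1/K,1]$. Put $F_g(t)=1/c$ for $t<g$ and $F_g(t)=f(y_g)/c$ for $t\ge g$. By Theorem~\ref{thm:main}, the stated process is an $e$-process. Since $f\le Kc$, we have $\E_Q\rho_N\le K^2N\sigma^2$. Its regret is therefore at most $\log(C_KN\sigma^2)+K^2$.

For the lower bound we use likelihood-ratio weights, as in \citet{dy}. Let $h=\E_{P_0}\sqrt f$, so that
\[
1-h=\tfrac12\E_{P_0}(\sqrt f-1)^2\ge\sigma^2/(8K).
\]
Let $n=\lceil1/(1-h)\rceil$ and $t_j=jn$ for $0\le j\le\lfloor N/n\rfloor$. There are at least $N(1-h)/2$ such times, and $h^n\le1/e$. Define $dQ_j=L_{t_j}dP$ and $W_j=L_{t_j}/\sum_iL_{t_i}$. Then
\[
\E_{Q_j}\sqrt{L_{t_i}/L_{t_j}}=h^{n|i-j|}\le e^{-|i-j|}.
\]
Since $1/W_j\le(\sum_i\sqrt{L_{t_i}/L_{t_j}})^2$, Jensen's inequality gives
\[
\E_{Q_j}\log(1/W_j)\le2\log\sum_{i\in\mathbb Z}e^{-|i|}\le\log5.
\]
Let $E$ be an $e$-process with finite maximal regret $R$. The laws $Q_j$ and $Q$ agree on the data up to time $t_j$. By (i) and Jensen's inequality,
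\[
1\ge\sum_j\E_P[E_{t_j}W_j]=\sum_j\E_{Q_j}\Big[\frac{E_{t_j}}{L_{t_j}}W_j\Big]\ge\frac{N(1-h)}2\cdot\frac{e^{-R}}5.
\]
Hence $R\ge\log\{N\sigma^2/(80K)\}$. \qed

\section{Proofs for Section~\ref{sec:asy}}

\subsection{Auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Assume $\tau_i\in[0,4]$. The process $X(\tau)=2B(\tau/4)-B(1)$ has unit variance, and $\E\{X(\tau)-X(\tau')\}^2=|\tau-\tau'|$. Its maximum over $[0,4]$ is $2\max_{[0,1]}B-B(1)$, which has the law of $\chi_3$ \citep{pitman}.

For a unit vector $\bm e$, the variables $\bm e'\bm\zeta_i$ have unit variance and covariances at least those of the $X(\tau_i)$. Slepian's inequality gives $\Prob(\max_i\bm e'\bm\zeta_i\ge x)\le\Prob(\chi_3\ge x)$. Now take $\bm e$ uniform and independent of the $\bm\zeta_i$. For $0<c<1$,
\[
\Prob\big(\max_i\|\bm\zeta_i\|\ge b\big)\,\Prob(e_1\ge c)\le\Prob\big(\max_i\bm e'\bm\zeta_i\ge cb\big)\le\Prob(\chi_3\ge cb).
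\]
The functions $b\mapsto\log\Prob(\chi_3\ge cb)$ are nonincreasing and locally Lipschitz, uniformly in $c$. This gives monotonicity and continuity. The lower bound follows from $\Prob(\chi_3\ge b)\ge e^{-b^2/2}$. For the upper bound with $b\ge2$, take $c=1-b^{-2}$. The numerator is then $O(be^{-b^2/2})$, and the denominator is at least a constant times $b^{1-q}$. For $b<2$, take $c=1/2$.
\end{proof}

We use three elementary properties of $\|\cdot\|_{p,I}$. It is a norm. It is submultiplicative for products of paths. A bounded Lipschitz function of a path of bounded norm has bounded norm.

\begin{proof}[Proof of Lemma~\ref{lem:prim}]
The $\|\cdot\|_{1,I_j}$ norms of $\bm A_g$ and $\bm W_g'\bm y_g$ are at most twice the sum in the hypothesis. With $n=2^jm$, it follows that $\bm H/n$ and $n^{-1}\sum_g\E\bm W_g'\bm y_g$ have bounded norms. By Assumption~\ref{ass}(b), so does $\bm\gamma^\star$. The claim for $\bm\psi_g=\bm W_g'\bm y_g-\bm A_g\bm\gamma^\star$ follows from submultiplicativity.
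\end{proof}

Part (a) of the next lemma is a standard chaining bound; compare \citet{px}.

\begin{lemma}\label{lem:var}
Let $\bm x_g$ be finitely many independent paths on $I$ with values in a Euclidean space, and put $\bm s=\sum_g(\bm x_g-\E\bm x_g)$.
\begin{enumerate}[(a)]
\item For $1\le r\le2$, $\ \E\sup_I\|\bm s\|\le C\big(\sum_g\E\|\bm x_g\|_{p,I}^r\big)^{1/r}$.
\item Let $\sigma^2=\sup_{t\in I}\|\Cov\bm s(t)\|$. For $p>2$ and $x,\delta>0$,
\[
\Prob\Big(\sup_I\|\bm s\|>2\,\E\sup_I\|\bm s\|+x\Big)\le e^{-x^2/\{(2+\delta)\sigma^2\}}+Cx^{-p}\sum_g\E\|\bm x_g\|_{p,I}^p.
\]
\end{enumerate}
The constants depend only on $p$, $\delta$ and the dimension.
\end{lemma}

\begin{proof}
We may assume that $I$ is finite.

(a) It suffices to treat real paths. Symmetrize with independent signs and condition on the paths. Put $h_g=\|x_g\|_{p,I}$ and $h^2=\sum_gh_g^2$, and define
\[
\omega(t)=\sum_{g:h_g>0}\frac{h_g^2}{h^2}\,\frac{v_p(x_g;I\cap[0,t])}{h_g^p}\in[0,1].
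\]
Concavity of $y\mapsto y^{2/p}$ gives $\sum_g\{x_g(t)-x_g(s)\}^2\le h^2|\omega(t)-\omega(s)|^{2/p}$. So the vectors $(x_g(t))_g$ have norm at most $h$ and can be covered by $1+\epsilon^{-p}$ balls of radius $h\epsilon$. By Dudley's entropy bound, the conditional expected supremum is at most $Ch$. Finally, $\E h\le(\sum_g\E h_g^r)^{1/r}$.

(b) \citet{el} prove the following inequality for a sum $S$ of independent centered elements $X_g$ of a separable Banach space:
\[
\Prob(\|S\|\ge2\,\E\|S\|+x)\le e^{-x^2/\{(2+\delta)\sigma^2\}}+C_{p,\delta}\,x^{-p}\sum_g\E\|X_g\|^p.
\]
Here $\sigma^2$ is the supremum of $\E\ell(S)^2$ over linear functionals $\ell$ of norm at most one. Apply it with the supremum norm on $I$. The extreme functionals are $\bm x\mapsto\bm e'\bm x(t)$ with $\|\bm e\|=1$, so $\sigma^2$ has the stated value.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asy}}

We have
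\[
\hat{\bm\gamma}_t-\bm\gamma_t^\star=\bm A_t^{-1}\sum_g\bm\psi_g(t),\qquad
\hat{\bm s}_g(t)=\bm\psi_g(t)-\bm A_g(t)\bm A_t^{-1}\sum_h\bm\psi_h(t).
\]
These identities express $Q_t(\bm\theta_t^\star)$ and $\hat{\bm U}_t$ as functions of the families $(\bm A_g(t))_g$ and $(\bm\psi_g(t))_g$. Both functions are unchanged when either family is multiplied by a positive number. We may therefore take $a_t=c_t=1$.

On an epoch $I=I_j$ we write $n=2^jm$, so that at most $2n$ clusters contribute. Constants do not depend on $m$ or $j$.

\emph{Step 1: population standardization.} Let $\bm\Omega_t=\sum_g\E\bm\psi_g(t)\bm\psi_g(t)'$, and define
\[
\bm D_t=(\bm R\bm H_t^{-1}\bm\Omega_t\bm H_t^{-1}\bm R')^{-1/2}\bm R\bm H_t^{-1},\qquad
\bm u_g(t)=\bm D_t\bm\psi_g(t),\qquad \bm z_t=\sum_g\bm u_g(t).
\]
Then $\E\bm z_t=0$ and $\Cov\bm z_t\preceq\sum_g\E\bm u_g(t)\bm u_g(t)'=\bm I_q$.

On $I$, the paths $\bm H/n$ and $\bm\Omega/n$ have bounded $\|\cdot\|_{p,I}$ norms and eigenvalues bounded away from zero. The matrix $\sqrt n\bm D_t$ is a bounded Lipschitz function of them. Hence
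\begin{equation}\label{eq:umom}
\E\|\bm u_g\|_{p,I}^p\le Cn^{-p/2}.
\end{equation}
Fix an integer $d$ so large that $\sum_{g\le2^{1-d}n}\E\|\bm u_g\|_{p,I}^2\le1/16$ on every epoch.

\emph{Step 2: estimation errors.} Let $r=\min(2,p/2)$ and $\beta=(1-1/r)/2\in(0,1/4]$. Apply Lemma~\ref{lem:var}(a) and Markov's inequality to the sums over $g$ of
\[
\bm A_g(t),\qquad \bm\psi_g(t)\bm\psi_g(t)',\qquad \|\bm A_g\|_{p,I}^2+\|\bm\psi_g\|_{p,I}^2,\qquad n\|\bm u_g\|_{p,I}^2\mathbf 1\{g\le2^{1-d}n\}.
\]
Each sum stays within $n^{1-\beta}$ of its mean throughout $I$, except with probability $Cn^{-\beta}$. The same lemma with $r=2$ gives $\sup_I\|\sum_g\bm\psi_g\|\le n^{(1+\beta)/2}$, except with probability $Cn^{-\beta/2}$. Let $\mathcal A_m$ be the event that all these bounds hold on all epochs. Summing over $j$ shows that $\Prob(\mathcal A_m)\to1$.

Work on $\mathcal A_m$ with $m$ large. Then $\|\bm A_t^{-1}\sum_g\bm\psi_g(t)\|\le Cn^{-\beta}$, and so
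\[
\sum_g\|\hat{\bm s}_g(t)-\bm\psi_g(t)\|^2\le Cn^{1-2\beta},\qquad
\Big\|\sum_g\hat{\bm s}_g(t)\hat{\bm s}_g(t)'-\bm\Omega_t\Big\|\le Cn^{1-\beta}.
\]
Thus no time is singular, and $\|\hat{\bm V}_t^{-1/2}\bm R\bm A_t^{-1}-\bm D_t\|\le Cn^{-1/2-\beta}$. Let $\bm U_t$ have columns $\bm u_g(t)$. It follows that
\begin{equation}\label{eq:approx}
\sup_{t\ge0}\Big\{\big|Q_t(\bm\theta_t^\star)^{1/2}-\|\bm z_t\|\big|+\|\hat{\bm U}_t-\bm U_t\|\Big\}\le Cm^{-\beta/2}.
\end{equation}

\emph{Step 3: late epochs.} Remain on $\mathcal A_m$. For $t\in I_j$, the columns $g\le2^{1-d}n$ of $\hat{\bm U}_t$ form a matrix of norm at most $1/2$. If $s\in I_{j'}$ with $j'\le j-d$, then $\hat{\bm U}_s$ is supported on those columns and has norm one. Hence $\|\hat{\bm U}_t-\hat{\bm U}_s\|^2\ge1/4$.

Number the nonempty epochs $l=0,1,\ldots$ in increasing order. On epoch $l$ we have $\hat\tau_t\ge\lfloor l/d\rfloor/4$, and therefore $i(t)\ge i_l:=1+\lfloor l/(16d)\rfloor$.

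By \eqref{eq:umom} and Lemma~\ref{lem:var}(a), $\E\sup_I\|\bm z\|\le C$. Also $e^{-b_i^2/2}\le\alpha_i$, so $b_i\to\infty$. Apply Lemma~\ref{lem:var}(b) with $\delta$ so small that $2/(2+\delta)>\kappa$. For all sufficiently large $l$,
\[
\Prob\Big(\sup_I\|\bm z\|>b_{i_l}-1\Big)\le\alpha_{i_l}^\kappa+Cn^{1-p/2}.
\]
The sum of the second terms over all epochs tends to zero as $m\to\infty$. The first terms are summable in $l$. Given $\epsilon>0$, we can therefore fix $J$ such that noncoverage in some epoch $l\ge J$ has probability at most $\epsilon+o(1)$.

\emph{Step 4: a finite grid for the early epochs.} On each of the first $J$ nonempty epochs, define the deterministic nondecreasing function
\[
\omega(t)=n^{p/2-1}\sum_g\E\,v_p(\bm u_g;I\cap[0,t])\le C.
\]
For an integer $N$, the level sets of $\lfloor N\omega\rfloor$ divide $I$ into at most $CN+1$ intervals, which we call cells. On a cell $I'$ with first time $t'$, put $\bm x_g=\bm u_g-\bm u_g(t')$. Superadditivity and H\"older's inequality give
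\[
\sum_g\E\|\bm x_g\|_{p,I'}^p\le2^pn^{1-p/2}/N,\qquad \sum_g\E\|\bm x_g\|_{p,I'}^2\le CN^{-2/p}.
\]
For large $N$, Lemma~\ref{lem:var} then yields
\[
\Prob\Big(\sup_{t\in I'}\|\bm z_t-\bm z_{t'}\|>\epsilon\Big)\le\exp(-\epsilon^2N^{2/p}/C)+C\epsilon^{-p}n^{1-p/2}.
\]
Fix $N$ so that the sum of these bounds over all cells is at most $\epsilon+o(1)$.

Let $t_1<\cdots<t_S$ be the first times of the cells. Their number is bounded independently of $m$. Since $b_{i(t)}$ is nondecreasing in $t$, \eqref{eq:approx} shows that the probability of noncoverage is at most
\begin{equation}\label{eq:grid}
2\epsilon+\Prob\big(\|\bm z_{t_h}\|\ge b_{i(t_h)}-2\epsilon\text{ for some }h\le S\big)+o(1).
\end{equation}

\emph{Step 5: the Gaussian limit.} Stack $\bm u_g(t_1),\ldots,\bm u_g(t_S)$ into a vector $\bm w_g$. Take a subsequence along which the noncoverage probability tends to its upper limit. Passing to a further subsequence, assume that $S$ is constant and
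\[
\sum_g\E\bm w_g\bm w_g'\to\bm\Gamma,\qquad \sum_g\Cov\bm w_g\to\bm\Sigma\preceq\bm\Gamma.
\]
By \eqref{eq:umom} and Lyapunov's theorem, $\sum_g\bm w_g$ converges in law to $\mathcal N(0,\bm\Sigma)$. By Lemma~\ref{lem:var}(a), $\sum_g\bm w_g\bm w_g'\to\bm\Gamma$ in probability.

Let $(\bm\zeta_1,\ldots,\bm\zeta_S)\sim\mathcal N(0,\bm\Gamma)$, so that each $\bm\zeta_h$ is standard normal. By \eqref{eq:approx},
\[
\|\hat{\bm U}_{t_h}-\hat{\bm U}_{t_{h'}}\|^2\to\|\Cov(\bm\zeta_h-\bm\zeta_{h'})\|\quad\text{in probability}.
\]
Define $\tau_1=0$ and $\tau_h=\max_{h'<h}\{\tau_{h'}+\|\Cov(\bm\zeta_h-\bm\zeta_{h'})\|\}$. Restricting a path to a grid cannot increase its 2-variation. Hence $\hat\tau_{t_h}\ge\tau_h-\epsilon$ for all $h$, with probability tending to one.

Let $\mathcal B_i=\{h:1+\lfloor(\tau_h-\epsilon)_+/4\rfloor=i\}$. The set on which $\|\bm\zeta_h\|<b_i-2\epsilon$ for all $i$ and all $h\in\mathcal B_i$ is open, convex and symmetric. By the inequality of \citet{anderson}, its probability under covariance $\bm\Sigma$ is at least its probability under $\bm\Gamma$. By the portmanteau theorem, the upper limit of the probability in \eqref{eq:grid} is at most
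\begin{equation}\label{eq:blocks}
\sum_i\Prob\Big(\max_{h\in\mathcal B_i}\|\bm\zeta_h\|\ge b_i-2\epsilon\Big).
\end{equation}

\emph{Step 6: removing the tolerance.} On $\mathcal B_i$ the numbers $\tau_h$ lie in an interval of length $4+\epsilon$. Let $\bm\xi\sim\mathcal N(0,\bm I_q)$ be independent of the $\bm\zeta_h$. The vectors $(2\bm\zeta_h+\sqrt\epsilon\,\bm\xi)/\sqrt{4+\epsilon}$, $h\in\mathcal B_i$, satisfy the hypothesis of Lemma~\ref{lem:gauss}. Hence \eqref{eq:blocks} is at most
\[
\frac1{\Prob(\|\bm\xi\|\le\epsilon^{-1/4})}\sum_i\Psi_q\Big(\frac{2b_i-4\epsilon-\epsilon^{1/4}}{\sqrt{4+\epsilon}}\Big).
\]
This bound depends on neither the grid nor the subsequence. As $\epsilon\downarrow0$, the argument of $\Psi_q$ is $\{1-o(1)\}b_i$, uniformly in $i$. By Lemma~\ref{lem:gauss}, the $i$th term is therefore at most $Ce^{-\kappa b_i^2/2}\le C\alpha_i^\kappa$ for all small $\epsilon$. By dominated convergence, the bound tends to $\sum_i\alpha_i\le\alpha$. \qed

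\subsection{Proof of Proposition~\ref{prop:sharp}}

(i) In Step 2 above, use the norms $\|\cdot\|_{2,I}$ in the third sum. On $\mathcal A_m$, the path $\bm x_t=n^{-1/2}(\bm A_g(t),\bm\psi_g(t))_g$ then satisfies $\|\bm x\|_{2,I}\le C$ in the Euclidean norm.

The averages $\bm A_t/n$ and $\sum_g\bm\psi_g(t)/n$ are bounded linear functions of $\bm x_t$. The matrix $\hat{\bm U}_t$ is obtained from them and from $\bm x_t$ by sums, products, inverses and an inverse square root. All arguments are uniformly bounded, and those inverted are uniformly nonsingular. Hence $\|\hat{\bm U}_t-\hat{\bm U}_s\|\le C\|\bm x_t-\bm x_s\|$ on each epoch, and $v_2(\hat{\bm U};I_j)\le C$.

A partition ending in $I_j$ has at most $j$ increments that connect different epochs, and each contributes at most $4$. This proves the bound on the clock. The bound on the threshold follows because Lemma~\ref{lem:gauss} gives $b_i^2\le(2+3\epsilon)\log i+C$.

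(ii) The upper bound is Theorem~\ref{thm:asy}. For the lower bound, let $V_t=\sum_{g\le G_t}(y_g-\bar y_t)^2$. Then $\hat{\bm U}_t$ has entries $(y_g-\bar y_t)/\sqrt{V_t}$ for $g\le G_t$. For $s<t$,
\[
\|\hat{\bm U}_t-\hat{\bm U}_s\|^2=2\big(1-\sqrt{V_s/V_t}\big)\le\log(V_t/V_s).
\]
Thus $\hat\tau_t\le\log(V_t/V_0)=\log(G_t/m)+o_P(1)$, uniformly in $t$.

On the scale $x=\log(G_t/m)$, Donsker's theorem shows that the signed Wald statistic converges on compact sets to $O(x)=e^{-x/2}B(e^x)$. This process is stationary, with covariance $e^{-|x-x'|/2}$. Fix $J$ and let
\[
A_i^\pm=\Big\{\sup_{4(i-1)<x<4i}\pm O(x)>b_i\Big\},\qquad i\le J.
\]
The lower limit of the noncoverage probability is at least the probability of the union of these $2J$ events.

By \citet{pickands}, $\Prob(\sup_{[0,T]}O>b)\sim\frac T2b\varphi(b)$ as $b\to\infty$. Since $\Prob(\chi_3>b)\sim2b\varphi(b)$, we have $\Prob(A_i^\pm)\sim\alpha w_i/2$ as $\alpha\downarrow0$.

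It remains to show that pairwise intersections have probability $o(\alpha)$. For events of the same sign, lower all thresholds to $b_1$. Pickands' formula with $T=4$ and with $T=4J$ shows that the sum of the resulting probabilities exceeds the probability of their union by $o(\alpha)$. This excess bounds the probability of each pairwise intersection. Two events of opposite signs imply $\sup_{x,x'\le4J}\{O(x)-O(x')\}>2b_1$. These differences have variance at most $2$, so Gaussian concentration bounds the probability by $e^{-(2b_1-C)^2/4}=o(\alpha)$.

The union therefore has probability $\{1+o(1)\}\alpha\sum_{i\le J}w_i$. Letting $J\to\infty$ completes the proof. \qed

\section{Proofs for Section~\ref{sec:rct}}

\begin{proof}[Proof of Corollary~\ref{cor:rct}]
Randomization gives $\E[(D_g-\pi)(1,\bm x_g')]=0$, $\E(D_g-\pi)^2=\pi(1-\pi)$ and
\[
\E[(D_g-\pi)\bm y_g(t)]=\pi(1-\pi)\,\E\{\bm y_g(t;1)-\bm y_g(t;0)\}.
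\]
Summing over $g\le G_t$, the population normal equations for the treatment regressor give $\bm\theta_t^\star=\bm\delta_t$. Part (i) now follows from Theorem~\ref{thm:asy}. In part (ii), $Y_g(t)\in[0,1]$, it equals $\pi$ before enrolment, and $\mu_t=\pi+\pi(1-\pi)\delta_t$. Corollary~\ref{cor:cs} applies.
\end{proof}

\end{document}
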